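\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{When to Separate and When to Pool:\\ Search Markets with Type-Dependent Bargaining Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner segments a frictional search market by seller quality, and buyers choose where to search. \citet{mek} shows that, if buyers obtain the same share of surplus from every seller, perfect segmentation is constrained-efficient when the odds of meeting a seller are concave in tightness, and a binary partition is when they are convex. I drop the constant share and find the exact scope of both conclusions. Perfect segmentation is optimal in every market if and only if the odds are concave and the share is nonincreasing in quality but falls no faster than a Hosios rate. A single active submarket is optimal in every market if and only if the odds are convex and the share is constant. With convex odds and a buyer payoff strictly convex in quality, the optimum is instead a continuum of nested two-type submarkets. I also characterize the optimum for arbitrary shares and meeting functions and, for a constant share, compute the exact worst-case ratio of second-best to first-best surplus.
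\end{abstract}

\newpage
\section{Introduction}

Platforms and certifiers sort sellers into categories, and buyers use the categories to decide where to look. A buyer, however, cares only about the part of a seller's quality that he gets to keep. A star job candidate may bargain away most of her extra productivity, whereas an excellent physician paid a regulated fee passes most of her advantage to her patients. How should a market be segmented when the division of surplus varies with quality?

\citet{mek} answers this question when the division does not vary. In his model, buyers allocate themselves across submarkets, meet sellers with frictions, and bargain after meeting. With a constant buyer share, the best segmentation depends on a buyer's \emph{odds} of meeting a seller as a function of tightness. Concave odds call for full separation of types. Convex odds call for a binary partition in which all buyers search in the upper pool. The constant share is essential to the argument because it makes total surplus proportional to buyers' payoff. He leaves the general problem unsolved.

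This paper studies the same model without that assumption. The main result, Proposition~\ref{p:main}, gives necessary and sufficient conditions for each of the two segmentations to be optimal for every type distribution and market size. The two conclusions turn out to differ sharply in robustness. Full separation survives on a whole range of sharing rules, with the constant share at one end and a \citet{hos} rule at the other. The binary partition survives for no sharing rule other than the constant one.

I then ask what replaces these segmentations. If the odds are concave and the share falls too quickly, the planner may gain by hiding mediocre sellers in a pool that no buyer visits. If the odds are convex and the buyer's payoff is strictly convex in quality, the upper pool breaks into a continuum of submarkets, each pairing a lower type with a higher one. The best sellers are then placed in the \emph{least} crowded active submarkets, where they attract buyers to marginal sellers.

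Two further results impose no curvature on the odds. For every sharing rule, the planner's problem reduces to a linear program and a search over two scalars. An example shows that this search cannot be replaced by a fixed-point condition, as it can under a constant share. Finally, for a constant share, I compute the fraction of first-best surplus that optimal segmentation guarantees under any given meeting function. It is exactly $1/2$ for concave odds and exactly $1-1/e$ for urn-ball meetings.

\subsection{Related Literature}

The model and its equilibrium are due to \citet{mek}, whose Proposition~5 is the result that I extend. His Proposition~4 gives the Hosios condition under which perfect segmentation decentralizes the first best. His Proposition~6 rewrites the problem with a general share as a constrained persuasion problem in the sense of \citet{kg}. Proposition~\ref{p:general} below removes the constraint with a multiplier, a device used by \citet{lt} and \citet{ds}.

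Once buyers' reservation value and this multiplier are fixed, the planner faces the disclosure problem of \citet{rs} with a nonlinear acceptance probability. Their work is the source of the observation that pooled prospects lie on a line. \citet{dk} and \citet{kcw} develop the corresponding theory of shadow prices. The latter paper also gives conditions for pairwise, full and negative assortative disclosure, and nested pools appear in \citet{gs}. Proposition~\ref{p:structure} and the local arguments for Proposition~\ref{p:convex} adapt these ideas. I prove them directly because payoffs here have a kink, possibly with infinite slope, at the participation margin. The additional difficulty is that the reservation value and the multiplier depend on the entire segmentation. A segmentation can therefore solve its own persuasion problem without being optimal.

The welfare bound relates to work on the price of anarchy. Guarantees of one half for games in which agents share the value they create go back to \citet{vet}; see also \citet{ko}. \citet{nx} relate the value of signaling to the price of anarchy. The bound here applies after information has been chosen optimally, and it is exact for each meeting function.

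Section~\ref{s:model} sets out the model, and Section~\ref{s:general} treats arbitrary sharing rules. Section~\ref{s:main} contains the main result and describes the optimum under concave and convex odds. Section~\ref{s:eff} gives the welfare bound. Proofs are collected in the Appendix.

\section{Model}\label{s:model}

There is a unit mass of identical buyers and a mass $k>0$ of sellers. A seller's type $\theta\in[0,1]$ is the surplus from trading with her, and it has an absolutely continuous distribution $\mu$. I call $(\mu,k)$ a \emph{market}. Distributions with atoms appear only in an example and inside proofs, and the definitions below apply to them unchanged.

\subsection{Meetings and trade}

In a submarket with tightness $t$, the ratio of buyers to sellers, a seller meets a buyer with probability $m(t)$. A buyer meets a seller with probability $q(t)\coloneqq m(t)/t$.

\begin{assumption}
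The function $m$ is strictly increasing, strictly concave and differentiable on $(0,\infty)$, with $0\le m(t)\le\min\{1,t\}$.
\end{assumption}

Let $\alpha\coloneqq m(\infty)$ and $\beta\coloneqq q(0+)$. The \emph{odds} are $h(t)\coloneqq t/m(t)$, with $h(0)=1/\beta$, and the \emph{elasticity} is $\varepsilon(t)\coloneqq tm'(t)/m(t)$. The CES function $m(t)=\alpha\beta t\,(\alpha^\rho+(\beta t)^\rho)^{-1/\rho}$ has concave odds for $\rho\le1$ and convex odds for $\rho\ge1$. The urn-ball function $m(t)=\beta t\,(1-e^{-\alpha/(\beta t)})$ has convex odds.

A buyer who meets type $\theta$ obtains the share $\lambda(\theta)$ of the surplus. His payoff is $b(\theta)\coloneqq\lambda(\theta)\theta$.

\begin{assumption}
The function $\lambda:[0,1]\to[0,1]$ is measurable, and $\mu(\{\lambda>0\})>0$.
\end{assumption}

\subsection{Market segmentation and search equilibrium}

A segmentation $\sigma$ assigns each seller to a submarket, possibly at random, as a function of her type. Let $x$ and $y$ be the means of $\theta$ and $b(\theta)$ within a submarket, and let $\E_\sigma$ average over submarkets, weighted by their sellers. \emph{Perfect segmentation}, $\sigma^{PS}$, gives each type its own submarket.

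In equilibrium, all buyers are allocated, and there is a reservation value $u$ such that $q(t)y\le u$ in every submarket. Equality holds in the \emph{active} submarkets, those with $t>0$. Let $g$ be the inverse of $h$, extended by zero on $[0,1/\beta]$, and let $G\coloneqq m\circ g$, so that $g(z)=zG(z)$. At reservation value $u$ a submarket has tightness $g(y/u)$. The mass of buyers attracted and the surplus created are
\[
N(\sigma,u)\coloneqq k\,\E_\sigma[g(y/u)],\qquad S(\sigma,u)\coloneqq k\,\E_\sigma[G(y/u)\,x].
\]
As $u$ rises, $N$ falls continuously from infinity to zero, strictly so while it is positive. Hence a unique $u_\sigma$ solves $N(\sigma,u_\sigma)=1$, and
\[
u_\sigma=k\,\E_\sigma[G(y/u_\sigma)\,y].\tag{1}\label{e:u}
\]
A segmentation is \emph{constrained-efficient} if it maximizes $S(\sigma)\coloneqq S(\sigma,u_\sigma)$. Merging submarkets of equal tightness changes neither equilibrium nor surplus, so I identify a submarket with its tightness when convenient.

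The benchmark is Proposition~5 of \citet{mek}. If $\lambda$ is constant, then $\sigma$ is constrained-efficient if and only if it maximizes $N(\cdot,u_\sigma)$. In that case $\sigma^{PS}$ is constrained-efficient if $h$ is concave, and a binary partition with only the upper pool active is constrained-efficient if $h$ is convex.

\section{Constrained-efficient market segmentation}\label{s:general}

\subsection{Characterization}

Suppose that the planner takes $u$ as given and pays a price $\eta$ for each buyer. Per seller, a submarket is then worth
\[
w_{u,\eta}(x,y)\coloneqq G(y/u)\,x-\eta\, g(y/u)=G(y/u)\Big(x-\frac{\eta}{u}\,y\Big).
\]
Define
\[
V(u)\coloneqq\min_{\eta\in[0,\beta]}\Big\{\eta+k\max_{\sigma}\E_\sigma[w_{u,\eta}(x,y)]\Big\}.
\]
The inner problem is linear in the distribution of submarkets.

\begin{proposition}\label{p:general}
A constrained-efficient segmentation exists, and its surplus is $\max_{u>0}V(u)$. A segmentation $\sigma$ is constrained-efficient if and only if
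\begin{enumerate}[$(a)$]
\item $u_\sigma$ maximizes $V$, and
\item for some $\eta\in[0,\beta]$, $\sigma$ maximizes $\E_{\hat\sigma}[w_{u_\sigma,\eta}(x,y)]$ over all segmentations $\hat\sigma$.
\end{enumerate}
\end{proposition}

With a constant share, $w_{u,\eta}$ is a multiple of $g(y/u)$, which is the integrand in the benchmark. One might hope that the benchmark's fixed-point form also carries over, so that $(b)$ alone suffices when $\eta$ is the marginal value of a buyer under $\sigma$. It does not.

\begin{example}\label{ex}
Let $m(t)=t/(1+\sqrt t)^2$ and $b(\theta)=\min\{\theta,1/3\}$. Types $0$, $1/3$ and $1$ have masses $32$, $8$ and $1$. Under $\sigma^{PS}$ both positive types have tightness $1/9$, so $u=3/16$ and surplus is $11/48$. An extra buyer adds $\eta=\frac{11}{27}m'(1/9)=11/64$. Since $\eta<u$, Lemma~\ref{l:jensen} in the Appendix shows that $\sigma^{PS}$ satisfies $(b)$ at this $\eta$.

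The same lemma, with $\kappa=1$, shows that any segmentation has $u_\sigma\le3/16$ and surplus at most $u_\sigma+\frac23(1-\sqrt{3u_\sigma})^2$. This bound increases on $[4/27,3/16]$ and ends at $11/48$, so $\sigma^{PS}$ is a local optimum.

Now pool types $0$ and $1/3$. The pool has $y=1/15$ and is inactive, $u$ falls to $1/12$, and surplus rises to $m(1)=12/48$. The failure of $(b)$ to ensure optimality persists if each atom is spread over a short interval.
\end{example}

\subsection{The composition of submarkets}

Fix a constrained-efficient segmentation, with $u$ and $\eta$ as in Proposition~\ref{p:general}. Let $x(t)$ be the mean type in the submarket with tightness $t>0$. The marginal value of a type-$\theta$ seller in that submarket is
\[
P_t(\theta)\coloneqq m(t)\theta-\eta t+\frac{m'(t)x(t)-\eta}{u\,h'(t)}\big(b(\theta)-u\,h(t)\big).
\]
The first two terms are her own net output. The last term values the buyers whom she attracts or repels.

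\begin{proposition}\label{p:structure}
In every constrained-efficient segmentation:
\begin{enumerate}[$(a)$]
\item For almost every pair $t,t'$ of active submarkets, $P_t(\theta)\ge P_{t'}(\theta)$ for almost every type $\theta$ in submarket $t$.
\item In almost every active submarket, the points $(\theta,b(\theta))$ lie almost surely on one line.
\end{enumerate}
In particular, no active submarket has positive mass unless $b$ agrees with an affine function on a set of positive $\mu$-measure. If $b$ is strictly convex or strictly concave, there are uncountably many active submarkets, and almost every one contains at most two types.
\end{proposition}

If a pool is not collinear, the planner can split it into two parts that differ noticeably in quality but look almost alike to buyers. The better part becomes slightly tighter. This yields a first-order gain from sorting, while the cost of unequal congestion is of smaller order.

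\section{Perfect and binary segmentations}\label{s:main}

Consider the following condition: for all $\theta,\theta'\in(0,1]$ and $t>0$,
\[
q(t)\,b(\theta')<\beta\, b(\theta)\quad\Longrightarrow\quad\lambda(\theta')\ge\varepsilon(t)\,\lambda(\theta).\tag{H}\label{e:H}
\]
To interpret it, segment the market perfectly and suppose that type $\theta'$ has tightness $t$, so that $u=q(t)b(\theta')$. The premise says that type $\theta$ is active. The marginal buyer at $\theta'$ produces $u\,\varepsilon(t)/\lambda(\theta')$, and the average buyer at $\theta$ produces $u/\lambda(\theta)$. Thus \eqref{e:H} requires that no marginal product exceed the average product of an active submarket. It implies that $\lambda$ is nonincreasing and that $b$ is strictly increasing.

\begin{proposition}\label{p:main}
Fix $m$, and fix a share $\lambda$ that is positive on a set of positive Lebesgue measure.
\begin{enumerate}[$(i)$]
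\item Perfect segmentation is constrained-efficient in every market if and only if $h$ is concave and $\lambda$ agrees almost everywhere with a function satisfying \eqref{e:H}.
\item Every market has a constrained-efficient segmentation with a single active submarket if and only if $h$ is convex and $\lambda$ is almost everywhere constant.
\end{enumerate}
\end{proposition}

For CES meetings, $\varepsilon=(q/\beta)^\rho$. Part $(i)$ then says that perfect segmentation is always optimal if and only if $\rho\le1$ and, up to a null set,
\[
\lambda(\theta)\text{ is nonincreasing}\qquad\text{and}\qquad\lambda(\theta)\,\theta^{\rho/(1+\rho)}\text{ is nondecreasing.}
\]
The first restriction binds for a constant share. The second binds when $\lambda$ is proportional to $\theta^{-\rho/(1+\rho)}$, which is the Hosios condition of \citet{mek} on active types. His two sufficient conditions therefore mark the two ends of the admissible range of slopes.

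Sufficiency in $(i)$ requires a global argument. Pooling lowers $u$ and sends more buyers to the best sellers, and Example~\ref{ex} shows that a large move of this kind can pay when a small one does not. The proof bounds the surplus attainable at each $u$ and shows that, under \eqref{e:H}, the bound rises with $u$.

\subsection{Concave odds}

Suppose that the share falls faster than \eqref{e:H} allows. For $c$ with $\mu([c,1])>0$, imagine removing the sellers below $c$ and segmenting the rest perfectly. Let $\Lambda(c)$ and $u(c)$ be the resulting equilibrium surplus and reservation value.

\begin{proposition}\label{p:concave}
Suppose that $h$ is concave and that, on $(0,1]$, $\lambda$ is nonincreasing and $b$ is nondecreasing. Then no segmentation yields more than $\sup_c\Lambda(c)$. If $c$ attains this supremum and $\beta\int_0^c b\,d\mu\le u(c)\,\mu([0,c])$, then pooling the types below $c$ and separating the rest is constrained-efficient.
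\end{proposition}

The inequality says that buyers avoid the lower pool, so pooling has the same effect as removal. When it fails, the proposition gives only an upper bound, and I do not have a closed form for the optimum.

\subsection{Convex odds}

Let $\theta^c$ solve
\[
\theta^c=\varepsilon\Big(\frac{1}{k\mu([\theta^c,1])}\Big)\,\E[\theta\mid\theta\ge\theta^c].\tag{2}\label{e:cut}
\]
This cutoff does not depend on $\lambda$. For convex odds it is unique, and it is the cutoff of the benchmark's binary partition.

\begin{proposition}\label{p:convex}
Suppose that $h$ is convex, $b$ is continuous and convex, and $\mu$ has full support.
\begin{enumerate}[$(i)$]
\item If $b$ is affine on $[\theta^c,1]$, then the binary partition at $\theta^c$ is constrained-efficient. Otherwise, no segmentation with a single active submarket is constrained-efficient.
\item If $b$ is strictly convex, then every constrained-efficient segmentation has the following form, up to null sets. Types below some cutoff are inactive, and types above it are active. Each active submarket contains exactly two types. Of any two active submarkets, the types in the tighter one lie between the types in the slacker one.
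\end{enumerate}
\end{proposition}

Part $(ii)$ applies, for instance, to $\lambda(\theta)=\theta^a$ for any $a>0$, however small. The highest types are paired with the lowest active types, and tightness rises as the pairs close in on an intermediate type. With convex $b$, a dispersed pair offers buyers a given payoff at a lower mean quality than a concentrated pair does. The planner therefore assigns dispersed pairs to the submarkets where sellers trade least often.

\section{Efficiency of Search Equilibrium}\label{s:eff}

Let $S^{SB}$ be the constrained-efficient surplus. Let $S^{FB}$ be the first-best surplus, attained when the planner also allocates buyers. By Propositions~1 and~2 of \citet{mek}, $S^{FB}$ is the maximum of $k\int\theta\, m(t(\theta))\,d\mu$ subject to $k\int t(\theta)\,d\mu=1$. Define
\[
\gamma(m)\coloneqq\min_{\omega\in[0,1]}\ \sup_{t>0}\Big\{\omega\,\frac{m(t)}{\alpha}+(1-\omega)\,\frac{q(t)}{\beta}\Big\}.
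\]

\begin{proposition}\label{p:ratio}
If $\lambda$ is constant, then for every meeting function,
\[
\inf_{(\mu,k)}\frac{S^{SB}}{S^{FB}}=\gamma(m)\ge\frac12 .
\]
Moreover, $\gamma(m)=1/2$ if $h$ is concave, and $\gamma(m)=m(\alpha/\beta)/\alpha$ if $h$ is convex. If $0<\underline\lambda\le\lambda\le\overline\lambda$, then $S^{SB}\ge\gamma(m)\,(\underline\lambda/\overline\lambda)\,S^{FB}$ in every market.
\end{proposition}

Thus $\gamma=\max\{1/2,\,2^{-1/\rho}\}$ for CES meetings and $\gamma=1-1/e$ for urn-ball meetings. The worst markets combine a few outstanding sellers with many ordinary ones. The first best matches almost every outstanding seller and almost every buyer, and $\gamma$ measures how well a submarket can serve both aims at once. I do not claim that the bound for a non-constant share is sharp.

The proof of Proposition~\ref{p:convex} also shows that, with convex odds, the binary partition at $\theta^c$ yields the same surplus for every nondecreasing $\lambda$. Although it generally ceases to be optimal, it still secures the fraction $\gamma(m)$ of the first best.

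\newpage
\appendix
\section{Appendix}

\subsection{Preliminaries}

Concavity and boundedness of $m$ give $0<\varepsilon<1$, $\varepsilon(0+)=1$ and $\varepsilon(\infty)=0$. Also, $h'(t)=(1-\varepsilon(t))h(t)/t>0$. Hence $g$ and $G$ are continuous and nondecreasing, and they have continuous positive derivatives on $(1/\beta,\infty)$. The odds are concave if and only if $g$ is convex on $[0,\infty)$. They are convex if and only if $g$ is concave on $[1/\beta,\infty)$.

The functions $N$ and $S$ depend on $\sigma$ only through the law of $(x,y)$. They are linear in that law and jointly continuous in the law and $u>0$. Because $N$ crosses one strictly, $u_\sigma$ and $S(\sigma)$ are weakly continuous in the law, as long as $\E[y]>0$. Multiplying $\lambda$ by a positive constant rescales $u_\sigma$ and leaves tightness unchanged. I write $r\coloneqq1/\lambda$ and
\[
L(\sigma,u,\eta)\coloneqq S(\sigma,u)+\eta\big(1-N(\sigma,u)\big)=\eta+k\,\E_\sigma[w_{u,\eta}].
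\]

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{p:general}]
By the theorem of \citet{str}, the attainable laws of $(x,y)$ are exactly those dominated in the convex order by the law of $(\theta,b(\theta))$. This set is convex and weakly compact, so $S(\sigma)$ attains a maximum $S^{SB}$.

For every $\sigma$ and $u>0$,
\[
S(\sigma,u)-\beta\,\big(N(\sigma,u)-1\big)^+\le S(\sigma).\tag{3}\label{e:pen}
\]
Indeed, if $u\ge u_\sigma$, every submarket is weakly slacker at $u$ than at $u_\sigma$. If $u<u_\sigma$, moving to $u_\sigma$ withdraws a mass $N(\sigma,u)-1$ of buyers, and each had marginal product $x\,m'(t)\le\beta$.

For fixed $u$, the attainable pairs $(S,N)$ form a compact convex set. The minimax theorem gives
\[
V(u)=\max_\sigma\min_{\eta\in[0,\beta]}L(\sigma,u,\eta)=\max_\sigma\big\{S(\sigma,u)-\beta(N(\sigma,u)-1)^+\big\}.
\]
Together with \eqref{e:pen}, this yields $V\le S^{SB}$ and $V(u_\sigma)\ge S(\sigma)$. Hence $\max V=S^{SB}$.

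If $\sigma$ is constrained-efficient, then $V(u_\sigma)=S^{SB}$, which is $(a)$. For the $\eta$ that attains the minimum in $V(u_\sigma)$, we have $L(\sigma,u_\sigma,\eta)=S(\sigma)=V(u_\sigma)=\max_{\hat\sigma}L(\hat\sigma,u_\sigma,\eta)$, which is $(b)$. Conversely, $(b)$ gives $S(\sigma)=\max_{\hat\sigma}L(\hat\sigma,u_\sigma,\eta)\ge V(u_\sigma)$, and $V(u_\sigma)=S^{SB}$ by $(a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:structure}]
Write $w=w_{u,\eta}$. Each part exhibits a change that would raise $\E_\sigma[w]$, contrary to Proposition~\ref{p:general}$(b)$.

$(a)$ A submarket with mass $n$, total quality $X$ and total buyer payoff $Y$ contributes $\Omega(n,X,Y)=n\,w(X/n,Y/n)$. This function is continuously differentiable where $Y/n>u/\beta$. Its derivative at $(1,x(t),uh(t))$ in the direction $(1,\theta,b(\theta))$ is $P_t(\theta)$.

For each seller, with type $\theta$ and submarket $t$, draw $t'$ independently from the distribution of submarkets. If $(a)$ fails, then for some $\delta>0$ the event
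\[
E=\{t,t'\in[\delta,1/\delta],\ P_{t'}(\theta)>P_t(\theta)\}
\]
has positive probability. On $E$, move the seller to $t'$ with probability $\zeta$. Per unit of its original mass, each submarket gains and loses a mass of at most $\zeta$, so the first-order expansion of $\Omega$ is uniform. The objective changes by $\zeta\,\E[\mathbf 1_E\,(P_{t'}(\theta)-P_t(\theta))]+o(\zeta)$, which is positive for small $\zeta$.

$(b)$ Consider an active submarket in which $z=(\theta,b(\theta))$ has mean $\bar z=(x,y)$ and a nonsingular covariance matrix $\Sigma$. For a small vector $v=(\delta,\zeta)$, the densities $1\pm v^\top\Sigma^{-1}(z-\bar z)$ split it into two equal parts with means $\bar z\pm v$. Since $w$ is linear in $x$ and differentiable in $y$, for fixed $\delta>0$ we have
\[
w(\bar z+v)+w(\bar z-v)-2w(\bar z)=2\delta\zeta\,G'(y/u)/u+o(\zeta).
\]
This is positive for small $\zeta>0$. If such submarkets had positive measure, one rational $v$ would give a feasible and profitable split on a set of positive measure. So $\Sigma$ is almost surely singular, which is $(b)$.

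The types in a submarket of positive mass have an absolutely continuous distribution, so its line is not vertical. A line meets the graph of a strictly convex or strictly concave function at most twice. These two facts give the remaining claims.
\end{proof}

The next two lemmas bound surplus under concave odds. The first holds for any type distribution.

\begin{lemma}\label{l:jensen}
Under the hypotheses of Proposition~\ref{p:concave}, every $\sigma$ satisfies $u_\sigma\le u^{PS}\coloneqq u_{\sigma^{PS}}$. Moreover, for all $v>0$ and $\kappa\ge0$,
\[
L(\sigma,v,\kappa v)\le\Gamma(v,\kappa)\coloneqq\kappa v+k\int G(b/v)\,(\theta-\kappa b)^+\,d\mu .
\]
\end{lemma}

\begin{proof}
Since $g$ is convex, $N(\sigma,\cdot)\le N(\sigma^{PS},\cdot)$, which gives the first claim. The monotonicity hypotheses and Assumption~2 make $\lambda$ positive on $(0,1]$.

Take a submarket with type distribution $\nu$. Each set $E=\{\theta>0:r(\theta)>s\}$ is an upper interval. Hence, if $\nu(E)>0$, the mean $y_E$ of $b$ on $E$ is at least $y$. By Jensen's inequality,
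\[
\int_E b\,G(b/v)\,d\nu=v\int_E g(b/v)\,d\nu\ge v\,\nu(E)\,g(y_E/v)\ge G(y/v)\int_E b\,d\nu .
\]
Integrate over $s>\kappa$, using $(\theta-\kappa b)^+=b\int_\kappa^\infty\mathbf 1\{r>s\}\,ds$. This gives
\[
\int G(b/v)(\theta-\kappa b)^+d\nu\ge G(y/v)(x-\kappa y).
\]
Averaging over submarkets completes the proof.
\end{proof}

Under the same hypotheses, $0\le b(\theta')-b(\theta)\le\theta'-\theta$ for $\theta'>\theta$, so $b$ is continuous. For $v\le u^{PS}$, let $c_v$ be the largest $c$ with $k\int_c^1g(b/v)\,d\mu=1$. Then $u(c_v)=v$, and maximality gives $\beta b(c_v)\ge v$. At $v=u^{PS}$ we have $\Lambda(c_v)=S(\sigma^{PS})$.

\begin{lemma}\label{l:cut}
Under the hypotheses of Proposition~\ref{p:concave}, $\Lambda(c_v)\le\Gamma(v,\kappa)$ for all $\kappa\ge0$, with equality at $\kappa=r(c_v)$. Consequently, $S(\sigma)\le\Lambda(c_{u_\sigma})$ for every $\sigma$.
\end{lemma}

\begin{proof}
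By \eqref{e:u}, $\Lambda(c_v)=\kappa v+k\int_{c_v}^1G(b/v)(\theta-\kappa b)\,d\mu\le\Gamma(v,\kappa)$. At $\kappa=r(c_v)$, the expression $\theta-\kappa b$ is nonnegative above $c_v$ and nonpositive below it, so equality holds. For $v=u_\sigma$ and this $\kappa$, Lemma~\ref{l:jensen} gives $S(\sigma)=L(\sigma,v,\kappa v)\le\Lambda(c_v)$.
\end{proof}

For necessity, let $Z$ be the support of the law of $(\theta,b(\theta))$ when $\theta$ is uniform. It contains $(0,0)$, and it contains $(\theta,b(\theta))$ for almost every $\theta$.

\begin{lemma}\label{l:test}
Suppose that $\sigma^{PS}$ is constrained-efficient in every market. Take $(\theta_0,b_0)\in Z$ with $b_0>0$ and take $t_0>0$. Set $u=q(t_0)b_0$ and $\eta=m'(t_0)\theta_0$. Then every finitely supported distribution $\nu$ on $Z$, with mean $\bar z$, satisfies
\[
w_{u,\eta}(\bar z)\le\int w_{u,\eta}\,d\nu.\tag{4}\label{e:test}
\]
\end{lemma}

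\begin{proof}
Consider a mass $1/t_0$ of sellers at $(\theta_0,b_0)$, in their own submarket, and an additional mass $\zeta$ distributed as $\nu$. The additional sellers are either pooled or separated. In both cases the reservation value tends to $u$ as $\zeta\to0$. They draw a mass $O(\zeta)$ of buyers from the large submarket, where the marginal product is $\eta$. Surplus is therefore $q(t_0)\theta_0+\zeta W+o(\zeta)$, where $W$ is the left side of \eqref{e:test} under pooling and the right side under separation. If \eqref{e:test} fails, pooling is strictly better for some $\zeta>0$.

Now replace each of the finitely many points by the uniform distribution on the types $\theta$ for which $(\theta,b(\theta))$ lies within $\delta$ of that point. These sets have positive measure by the definition of $Z$. Assign these types as the point was assigned. As $\delta\to0$, the laws of $(x,y)$ under this segmentation and under $\sigma^{PS}$ converge to their finite counterparts. By continuity, $\sigma^{PS}$ is suboptimal in a market with an absolutely continuous distribution, a contradiction.
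\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]\

\textbf{Part $(i)$, \emph{if} direction.} We may assume that \eqref{e:H} holds everywhere. Since $\lambda$ is positive somewhere, \eqref{e:H} makes it positive on $(0,1]$. If $b(\theta')\le b(\theta)$, the premise holds for all $t>0$. Letting $t\to0$ gives $\lambda(\theta')\ge\lambda(\theta)$, and hence $\theta'\le\theta$. So $b$ is strictly increasing and $\lambda$ is nonincreasing. By Lemma~\ref{l:cut}, it suffices to show that $\Lambda(c_v)$ is nondecreasing in $v\in(0,u^{PS}]$.

Take $v<v'\le u^{PS}$ and put $\kappa=r(c_{v'})$. For a fixed type, the map $s\mapsto b\,G(b/s)$ is absolutely continuous. Where $t=g(b/s)$ is positive, we have $s=b/h(t)$, so the derivative is
\[
-\frac{m'(t)h(t)^2}{h'(t)}=-\frac{t\,\varepsilon(t)}{1-\varepsilon(t)}.
\]
Elsewhere the map is zero. For $s<v'$ and $t>0$, we have $q(t)b=s<\beta b(c_{v'})$. Condition \eqref{e:H} then gives $\varepsilon(t)r\le\kappa$, or equivalently $\varepsilon(t)(r-\kappa)\le\kappa(1-\varepsilon(t))$. Since $r\le\kappa$ below $c_{v'}$,
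\[
\frac{t\,\varepsilon(t)}{1-\varepsilon(t)}\,(r-\kappa)^+\le\kappa\,t\,\mathbf 1\{\theta\ge c_{v'}\}.
\]
Write $N(s)=N(\sigma^{PS},s)$. Lemma~\ref{l:cut} and Fubini's theorem give
\begin{align*}
\Lambda(c_v)-\Lambda(c_{v'})&\le\Gamma(v,\kappa)-\Gamma(v',\kappa)\\
&\le\kappa\int_v^{v'}\Big(k\int_{c_{v'}}^1g(b/s)\,d\mu-1\Big)ds\\
&\le r(1)\,(v'-v)\,\big(N(v)-N(v')\big).
\end{align*}
The last step uses $k\int_{c_{v'}}^1g(b/v')\,d\mu=1$. Divide $[v,v']$ into $n$ equal intervals and apply this bound to each. The terms in $N$ telescope, so
\[
\Lambda(c_v)-\Lambda(c_{v'})\le r(1)(v'-v)\big(N(v)-N(v')\big)/n .
\]
Letting $n\to\infty$ proves the claim.

\medskip
\textbf{Part $(i)$, \emph{only-if} direction.} Let $\Theta_0=\{\theta>0:(\theta,b(\theta))\in Z\}$, a set of full measure. In Lemma~\ref{l:test}, $\eta/u=\varepsilon(t_0)\theta_0/b_0$.

First, $\lambda>0$ on $\Theta_0$. Otherwise, take $\theta,\theta'\in\Theta_0$ with $b(\theta)>0=b(\theta')$. Apply \eqref{e:test} with $\theta_0=\theta$ and with equal weights on the two types. As $t_0\to\infty$, both $u$ and $\eta/u$ tend to zero. The inequality becomes $\alpha(\theta+\theta')/2\le\alpha\theta/2$, which is false.

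Second, let $\theta,\theta'\in\Theta_0$ and $t>0$ satisfy the premise of \eqref{e:H}. Apply \eqref{e:test} with $\theta_0=\theta'$ and $t_0=t$. Let $\nu$ mix type $\theta$ with $(0,0)$, putting so much weight on the latter that the pool is inactive. Then $w_{u,\eta}(\theta,b(\theta))\ge0$. Since $\beta b(\theta)>u$, this means $\theta\ge\varepsilon(t)b(\theta)/\lambda(\theta')$, which is the conclusion of \eqref{e:H}.

Thus \eqref{e:H} holds on $\Theta_0$. As above, $b$ is increasing and $\lambda$ is nonincreasing there, so $b$ is Lipschitz on $\Theta_0$. Replace $b$ by its continuous extension, whose graph is $Z$. Because the premise of \eqref{e:H} is strict, the condition extends to $(0,1]$.

Third, $\lambda(0+)$ exists and is positive. Fix $t_0,z_1,z_2>0$. Apply \eqref{e:test} with $\theta_0=\delta h(t_0)$ and with equal weights on types $\delta z_1$ and $\delta z_2$. Dividing by $\delta$ and letting $\delta\to0$ yields
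\[
(1-\varepsilon(t_0))\,g\Big(\frac{z_1+z_2}{2}\Big)\le(1-\varepsilon(t_0))\,\frac{g(z_1)+g(z_2)}{2}.
\]
Hence $g$ is convex, and $h$ is concave.

\medskip
\textbf{Part $(ii)$.} The \emph{if} direction is Proposition~5$(ii)$ of \citet{mek}. For the converse, let $\mu$ be uniform and let $k\to0$. Let $E_k$ be the set of types assigned with positive probability to the single active submarket of an optimum. Comparison with the unsegmented market gives $k\alpha\int_{E_k}\theta\,d\mu\ge k\,m(1/k)\int\theta\,d\mu$, so $\mu(E_k)\to1$.

By Proposition~\ref{p:structure}, $b$ is almost everywhere affine on each $E_k$. For small $k$ these sets overlap in positive measure, so the affine functions coincide. Hence $b$ is almost everywhere affine on $[0,1]$. Since $0\le b(\theta)\le\theta$, the intercept is zero and $\lambda$ is almost everywhere constant. Normalize it to one.

If $h$ is not convex, there are $1/\beta<z_1<z_2$ such that $g$ lies strictly below its chord on $(z_1,z_2)$. Take equal masses of types $z_1/z_2$ and $1$, and choose $k$ so that $u^{PS}=1/z_2$. At this reservation value, any single pool attracts less than a unit mass of buyers. This follows from the chord inequality if the pool mixes the types, and otherwise from the omission of a type that attracts buyers. So if all buyers search in one pool, their payoff, which equals surplus, is below $u^{PS}=S(\sigma^{PS})$. By compactness, the gap is bounded away from zero over all pools.

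Spread each atom over an interval of length $\delta$. The surplus from any single pool changes by at most $\delta$, because the mass of meetings is at most one, and $S(\sigma^{PS})$ changes continuously. For small $\delta$, no segmentation with a single active submarket is optimal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:concave}]
The bound follows from Lemma~\ref{l:cut}. Under the stated inequality, the lower pool attracts no buyers at $u(c)$. The proposed segmentation therefore yields $\Lambda(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:convex}]
Since $b$ is convex and $b(0)=0$, both $b$ and $\lambda$ are nondecreasing.

\medskip
\textbf{Part $(i)$.} Equation \eqref{e:cut} has a solution by the intermediate value theorem, because $\varepsilon(\infty)=0$. Write $t^*=1/(k\mu([\theta^c,1]))$, $x^*=\E[\theta\mid\theta\ge\theta^c]$ and $\varepsilon^*=\varepsilon(t^*)$. Convexity of $h$ gives
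\[
h(t)\ge h(t^*)\big[\varepsilon^*+(1-\varepsilon^*)\,t/t^*\big]\qquad\text{for all }t\ge0.\tag{5}\label{e:tan}
\]
At $t=0$ this reads $\beta\theta^c\le q(t^*)x^*$. As $\lambda$ is nondecreasing, every $\theta\le\theta^c$ satisfies $\beta b(\theta)\le q(t^*)\,\E[b\mid\theta\ge\theta^c]$. So only the upper pool of the binary partition is active, and surplus is $q(t^*)x^*$.

Let $\phi$ be any function equal to $\theta$ above $\theta^c$ and at most $\theta^c$ below it. For any group of sellers $\pi\le k\mu$ of mass $1/t$, equations \eqref{e:cut} and \eqref{e:tan} give
\[
m(t)\int\phi\,d\pi\le m(t)\Big[\frac{\theta^c}{t}+\frac{x^*-\theta^c}{t^*}\Big]\le q(t^*)x^*.\tag{6}\label{e:pool}
\]
For $\phi(\theta)=\theta$, the first inequality is strict unless $\pi$ consists of exactly the sellers above $\theta^c$. The binary partition is thus the unique best way to have a single active submarket. If it is constrained-efficient, Proposition~\ref{p:structure}, continuity and full support imply that $b$ is affine on $[\theta^c,1]$.

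Conversely, suppose that $b(\theta)=s\theta-d$ on $[\theta^c,1]$. Convexity gives $s>0$, $d\ge0$ and $\phi\coloneqq(b+d)/s\ge\theta$. Monotonicity of $b$ gives $\phi\le\theta^c$ below the cutoff.

Take any $\sigma$. Let $\pi$ be its active sellers, of mass $1/t$, and let $T$ be a seller's tightness. The average of $T$ under $\pi$ is $t$. By Jensen's inequality,
\[
\int m(T)\,d\pi\le\frac{m(t)}{t},\qquad\int b\,d\pi=u_\sigma\int h(T)\,d\pi\ge\frac{u_\sigma}{m(t)}.
\]
Using \eqref{e:u} and then \eqref{e:pool},
\[
S(\sigma)\le\int m(T)\phi\,d\pi=\frac{u_\sigma+d\int m(T)\,d\pi}{s}\le m(t)\int\phi\,d\pi\le q(t^*)x^*.
\]

\medskip
\textbf{Part $(ii)$.} Now $b$ and $\lambda$ are strictly increasing, and $\theta$ is a strictly concave function of $b$. I solve a relaxed problem in which the planner may also remove sellers, and then show that removal is unnecessary.

\emph{Step 1: the relaxed problem.} The planner chooses a measure that is setwise below some attainable law of $(x,y)$. These measures form a convex and weakly compact set. By \eqref{e:u}, equilibrium surplus is at most $\delta+u/\lambda(\delta)$ for every $\delta\in(0,1)$, and $u\le\beta$. Along a maximizing sequence, $u$ therefore stays in a compact subset of $(0,\infty)$, and an optimum exists.

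Fix any optimum, and treat its inactive sellers as removed. Inequality \eqref{e:pen} and the minimax argument still apply, so the optimum maximizes the integral of $w=w_{u,\eta}$ for some $\eta$. Put $\kappa=\eta/u$. The proof of Proposition~\ref{p:structure} also applies, with removal as an additional destination of value zero. Thus tightness has no atom on $(0,\infty)$, and, up to null sets:
\begin{enumerate}[(R1)]
\item Each active submarket $t$ has at most two types, $\theta_-(t)\le\theta_+(t)$. At these types, $P_t\ge0$ and $P_t\ge P_{t'}$ for almost every active $t'$. Averaging $P_t\ge0$ gives $x/y\ge\kappa$.
\item A removed type has $P_t(\theta)\le0$ for almost every active $t$. It also has $w(\theta,b(\theta))\le0$, since it could be given its own submarket.
\item Merging two active submarkets in equal proportions does not raise $w$. Otherwise, pair each submarket with an independently drawn one and merge the profitable pairs.
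\end{enumerate}

\emph{Step 2: submarkets are nested.} Consider almost any pair $0<t<t'$. Let $(x_1,y_1)$ and $(x_2,y_2)$ be their means, so that $y_1<y_2$. As a function of $b$, the difference $P_{t'}-P_t$ is strictly concave. It is nonnegative at both types of $t'$, and hence positive strictly between them. By (R1), no type of $t$ lies strictly between them. The types of $t$ cannot all be at least $\theta_+(t')$, since $y_1<y_2$.

Suppose that they are all at most $\theta_-(t')$. The ratio $r_i=x_i/y_i$ is a weighted average of the strictly decreasing function $r$, so $r_1>r_2$. Let $\bar y=(y_1+y_2)/2$, and set
\[
A_1=y_1\big[G(\bar y/u)-G(y_1/u)\big],\qquad A_2=y_2\big[G(y_2/u)-G(\bar y/u)\big]>0.
\]
Concavity of $g$ gives $A_1-A_2=u\,[2g(\bar y/u)-g(y_1/u)-g(y_2/u)]\ge0$. The gain from merging the two submarkets is
\[
A_1(r_1-\kappa)-A_2(r_2-\kappa)=(A_1-A_2)(r_1-\kappa)+A_2(r_1-r_2)>0,
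\]
which contradicts (R3). Therefore $\theta_-(t)\le\theta_-(t')\le\theta_+(t')\le\theta_+(t)$. Since $y_1\ne y_2$, it also follows that $\theta_-(t)<\theta_+(t)$ for almost every $t$.

\emph{Step 3: the active types form an upper interval.} Let $\underline\theta$ and $\overline\theta$ be the essential infimum and supremum of the active types. By nestedness, each $\theta\in(\underline\theta,\overline\theta)$ lies strictly between the two types of a positive measure of submarkets. For those submarkets $P_t(\theta)>0$, by (R1) and strict concavity of $P_t$ in $b$. By (R2), almost no such type is removed.

Suppose that $\overline\theta<1$. The sellers above $\overline\theta$ are removed, have positive mass, and offer a mean payoff $b^+>b(\overline\theta)$. In each active submarket, replace a fraction $\zeta y/(b^+-y)$ of the sellers by sellers from this group. This is feasible for small $\zeta$. It multiplies every $y$ by $1+\zeta$, so the old tightness levels are an equilibrium at reservation value $(1+\zeta)u$. Every $x$ rises strictly, contradicting optimality. Hence $\overline\theta=1$.

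\emph{Step 4: removal is unnecessary.} Almost every removed type lies below $\underline\theta$. For such a type, $r(\theta)$ exceeds the ratio $x/y$ of every active submarket, and hence exceeds $\kappa$. By (R2), $G(b(\theta)/u)=0$. The removed sellers can therefore be returned without attracting any buyer, and the two problems have the same value. Every constrained-efficient segmentation is thus an optimum of the relaxed problem, and Steps 2 and 3 give its form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ratio}]
Replace $m(t)$ by $m(\alpha t/\beta)/\alpha$ and $k$ by $k\alpha/\beta$. This divides all surpluses by $\beta$ and preserves $\gamma$ and the curvature of $h$. So assume that $\alpha=\beta=1$. Until the last paragraph, also normalize $\lambda=1$, so that $S(\sigma)=u_\sigma$.

Call $(A,B)\ge0$ \emph{admissible} if $Aq(t)+Bm(t)\le1$ for all $t>0$, that is, if $A+Bt\le h(t)$. Then $K\coloneqq1/\gamma$ is the largest value of $A+B$ over admissible pairs. Admissibility forces $A,B\le1$, and $(1,0)$ is admissible, so $1\le K\le2$. If $h$ is concave, its slope is at least $\lim_{t\to\infty}h(t)/t=1$. Then $(1,1)$ is admissible and $K=2$. If $h$ is convex, its tangent at $t=1$ is admissible, and $K=h(1)$.

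\medskip
\emph{Step 1: a two-type inequality.} Take types $0\le z_1<z_2$ with masses $n_1,n_2>0$, and take tightness levels $t_1\le t_2$. Let $M=\sum n_it_i$. Let $D$ be the largest mass of buyers that a segmentation of these sellers attracts at $u=1$. I claim that
\[
D\le M\quad\Longrightarrow\quad\sum n_iz_i\,m(t_i)\le KM.\tag{7}\label{e:two}
\]
By concavification, there is an affine function $\Phi\ge g$ on $[z_1,z_2]$ such that $D=\sum n_is_i$, where $s_i=\Phi(z_i)$. It touches $g$ at some $z<z_2$. We have $\Phi(0)\le0$: this is immediate if $z=0$, and otherwise it follows from $\Phi(z_2)/z_2\ge G(z_2)\ge G(z)=\Phi(z)/z$. Since $\Phi(z_2)\ge0$, the function $\Phi$ is nondecreasing, so $s_1\le s_2$. Also, $g(z_i)\le s_i$ gives $z_i\le h(s_i)$. Given $D\le M$, there are three cases.

\emph{Case 1: $s_1\le t_1$ and $s_2\le t_2$.} Then $z_im(t_i)\le h(t_i)m(t_i)=t_i$, and \eqref{e:two} holds.

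\emph{Case 2: $s_1<t_1\le t_2<s_2$.} Write $\Phi^{-1}(s)=A+Bs$, where $A\ge0$ and $B>0$. Since $\Phi\ge g$, we have $Aq+Bm\le1$ on $[s_1,s_2]$. The pair $(A',B')=(Aq(s_1),Bm(s_2))$ is admissible. Indeed, $A'q(t)+B'm(t)$ is at most the value of $Aq+Bm$ at the point of $[s_1,s_2]$ nearest to $t$, because $q$ decreases, $m$ increases, and both are at most one. Therefore
\[
\sum n_iz_im(t_i)=A\sum n_it_iq(t_i)+B\sum n_is_im(t_i)\le A'M+B'D\le KM.
\]

\emph{Case 3: $t_1<s_1\le s_2<t_2$.} Put $\varepsilon_i=\varepsilon(s_i)$. Concavity of $m$ gives $z_im(t_i)\le s_i+\varepsilon_i(t_i-s_i)$. With $\Delta=n_1(s_1-t_1)\le M$, summing yields
\[
\sum n_iz_im(t_i)\le D+\varepsilon_2(M-D)+(\varepsilon_2-\varepsilon_1)\Delta\le\big(1+(\varepsilon_2-\varepsilon_1)^+\big)M.
\]
It remains to show that $1+\varepsilon_2-\varepsilon_1\le K$. Let $I=m(s_2)-s_2m'(s_2)$ and $J=m'(s_1)$, both in $[0,1]$. The intercept of the tangent to $m$ increases with the point of tangency, so $m(t)\le I+Jt$ for all $t$. Multiplying by $q(t)$ gives $mq\le Iq+Jm$. Hence
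\[
(1-I)q+(1-J)m\le q+m-mq\le1,
\]
and $(1-I,1-J)$ is admissible. Finally, $\varepsilon_2=1-I/m(s_2)\le1-I$ and $1-\varepsilon_1=1-J/q(s_1)\le1-J$. This proves \eqref{e:two}. For a single type, the argument of Case~1 gives the same conclusion.

\medskip
\emph{Step 2: the lower bound.} Partition $[0,1]$ into intervals of length $\delta$, and replace each type by the mean of its interval. Any segmentation of this coarser market is available in the original one. Averaging first-best tightness within intervals shows that the first best falls by at most $\delta$. It therefore suffices to treat finitely many types $\theta_j$, with masses $n_j$. Their first-best tightness levels $t_j$ are nondecreasing in $\theta_j$.

Take $0<u<S^{FB}/K$, and put $z_j=\theta_j/u$ and $K'=S^{FB}/u>K$. Then $\sum n_j\,[z_jm(t_j)-K't_j]=0$. By successively offsetting positive terms against negative ones, split the sellers into finitely many groups that each contain at most two types and satisfy the same equation. By \eqref{e:two}, each group has a segmentation that attracts at least its first-best mass of buyers at $u$. Combining these segmentations gives $N(\sigma,u)\ge1$, so $S(\sigma)=u_\sigma\ge u$. Hence $S^{SB}\ge S^{FB}/K$.

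\medskip
\emph{Step 3: sharpness.} If $K=1$, there is nothing to prove. Otherwise, take an admissible pair with $A+B=K$, so that $A,B>0$. Let a mass $1/\delta$ of sellers be uniform on $[(1-\delta)A\delta,A\delta]$, and let a mass $B\delta$ be uniform on $[1-\delta,1]$. Admissibility gives $g(z)\le(z-A)^+/B$, and this bound is convex. For every $\sigma$ and every $u>\delta$,
\[
N(\sigma,u)\le\frac kB\int(\theta/u-A)^+\,d\mu\le\frac\delta u<1.
\]
Thus $S^{SB}\le\delta$. Sending a mass $\sqrt\delta$ of buyers to the high types and the rest to the low types yields $\delta(A+B+o(1))$ as $\delta\to0$. So the infimum of $S^{SB}/S^{FB}$ is $1/K$.

\medskip
For a general share, apply Step 2 with $b(\theta)$ in place of $\theta$. Some $\sigma$ then has $u_\sigma\ge\gamma\,\underline\lambda\,S^{FB}$, and \eqref{e:u} gives $S(\sigma)\ge u_\sigma/\overline\lambda$.
\end{proof}

\end{document}
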